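\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Uniqueness of blow-ups for two-phase free boundaries\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe how the free boundary of an Alt-Caffarelli-Friedman minimizer meets the
Neumann boundary of an arbitrary convex domain in $\R^n$. At every two-phase contact
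point outside a set of Hausdorff dimension at most $n-3$, the minimizer has a unique
blow-up, the jump condition holds pointwise, and the free boundary has a tangent plane
orthogonal to the fixed boundary. No Dini condition is assumed. We prove instead that the
presence of two phases forces one at these points. The exponent $n-3$ is sharp: in a convex
domain of dimension three, the free boundary can turn infinitely many times around each of
uncountably many two-phase points.
\end{abstract}

\section{Introduction}

This paper concerns the points where a two-phase free boundary reaches a convex wall. Let
$\Om\subset\R^n$, $n\ge2$, be open, bounded and convex, let $K\subset\bar\Om$ be closed, and
let $Q\in C^\infty(\bar\Om)$ be positive. Throughout, $u$ minimizes
\begin{equation}\label{eq:J}
J[v]=\int_\Om\big(|\nabla v|^2+Q(x)1_{\{v>0\}}\big)\,dx
\end{equation}
among the functions in $H^1(\Om)$ that agree with a given $u_0\in H^1(\Om)$ on $K$. Away
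from $K$, it is harmonic in each phase and satisfies a Neumann condition on $\pa\Om$. On the
free boundary $\pa\{u>0\}$, it formally satisfies
\begin{equation}\label{eq:jump}
|\nabla u^+|^2-|\nabla u^-|^2=Q.
\end{equation}

In the interior, the theory has two stages. Alt, Caffarelli and Friedman \cite{ACF} proved
that $u$ is Lipschitz by means of the functional
\begin{equation}\label{eq:Phi}
\Phi_x(r)=\frac1{r^4}\int_{B_r(x)\cap\Om}\frac{|\nabla u^+|^2}{|y-x|^{n-2}}\,dy
\int_{B_r(x)\cap\Om}\frac{|\nabla u^-|^2}{|y-x|^{n-2}}\,dy ,
\end{equation}
so that blow-ups exist. The second stage shows that where $\Phi_x(0^+)>0$ the blow-up is
unique, the free boundary is smooth, and \eqref{eq:jump} holds classically (see \cite{C1},
\cite{DFS}, \cite{DSV}).

At a convex Neumann boundary, the first stage was carried out by Raynor \cite{Ra} for one
phase, and by Gemmer, Moon and Raynor \cite{GMR} for two phases in the plane. Beck, Jerison
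and Raynor \cite{BJR} treated two phases in every dimension under the assumption that
\begin{equation}\label{eq:BJR}
\int_0^1\frac{M_x(t)}{t^2}\,dt\le C_*,\qquad
M_x(t)=\sup_{y\in\pa\Om,\ |y-x|\le t}\nu(y)\cdot(y-x),
\end{equation}
uniformly in $x\in\pa\Om\cap B_1$, where $\nu$ ranges over outer unit normals. With a view
to further regularity, Beck and Jerison \cite{BJ} then found the case of equality in the
underlying Friedland-Hayman inequality.

Here we take up the second stage, assuming only convexity. The contact set has expected
dimension $n-2$, and a convex boundary can be singular on a set of that same dimension. The
almost everywhere regularity of convex sets therefore gives no information. For a similar
reason, the theorem of Allen, Kriventsov and Neumayer \cite{AKN}, that blow-ups are unique at
$\mathcal H^{n-1}$-almost every interior point with $\Phi_x(0^+)>0$, concerns sets too large
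to detect the contact set. We prove uniqueness outside a set of dimension $n-3$, and we show
that this cannot be improved, even under \eqref{eq:BJR}. Allen and Kriventsov \cite{AK}
constructed a spiral interface between two subharmonic functions. The spirals found here are
free boundaries of minimizers, and it is the wall that turns them.

The reason for uniqueness is as follows. When the wall bends in the direction normal to the
free boundary, the slopes of both phases decrease. At a two-phase point the slopes survive, so
there can be little bending of this kind. The wall may also bend along the contact set, but
convexity allows such bending to persist through most scales only on a set of dimension
$n-3$. Everywhere else the total bending is summable over scales.

Several tools are borrowed. Linearization about a two-plane solution leads to a transmission
problem, as in De Silva, Ferrari and Salsa \cite{DFS}. For linear Neumann problems with square
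Dini data, Maz'ya and McOwen \cite{MM} describe the gradient by a differential equation in
the logarithm of the scale, and Proposition \ref{prop:linear} is a discrete nonlinear relative
of that description. Points are counted according to their good and bad scales as in Cheeger
and Naber \cite{CN}. We do not address uniqueness at contact points where one phase disappears
in the blow-up; for the interior one-phase theory, see the survey \cite{F}.

The results are stated in Section \ref{sec:statement}. Section \ref{sec:Dini} reduces the
uniqueness theorem to a linearization estimate and a covering estimate, which are proved in
Sections \ref{sec:linear} and \ref{sec:cover}. Section \ref{sec:example} contains the example.
The Appendix establishes the existence and homogeneity of blow-ups without \eqref{eq:BJR}.

\section{Statement of the main results}\label{sec:statement}

We start from the facts, recorded in \cite[Section 2]{BJR}, that $u$ is continuous on
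$\bar\Om\setminus K$ and is harmonic, with weak Neumann conditions, where $u\neq0$. Hence
\begin{equation}\label{eq:sub}
\int_\Om\nabla u^\pm\cdot\nabla\zeta\le0
\quad\text{for bounded $\zeta\in H^1(\Om)$, $\zeta\ge0$, vanishing near $K$.}
\end{equation}
For $x\in\pa\Om$, the sets $(\Om-x)/r$ increase to the tangent cone $T_x$ as $r\to0$. We call
$T_x$ a \emph{wedge} if it is the product of $\R^{n-2}$ with a planar sector of opening less
than $\pi$.

\begin{defn}
Let $x\in\pa\Om\setminus K$ with $u(x)=0$. A \emph{blow-up} at $x$ is a locally uniform limit
on $T_x$ of $u(x+r_jy)/r_j$, with $r_j\to0$. We write $\Gamma$ for the set of \emph{two-phase
contact points}, those $x$ at which some blow-up takes both signs.
\end{defn}
Since $u$ is Lipschitz (Proposition \ref{prop:blowup} below), Caccioppoli's inequality and
lower semicontinuity show that these are exactly the points with
$\limsup_{r\to0}\Phi_x(r)>0$. Given a constant $q>0$, which at the point $x$ is always $Q(x)$,
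we set
\[
U_\beta(t)=\alpha t^+-\beta t^-,\qquad \alpha=\sqrt{\beta^2+q},\qquad\beta>0.
\]

\begin{defn}
Let $\omega_x(r)$ be the diameter of the set of all outer unit normals to $\Om$ at points of
$\pa\Om\cap B_r(x)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\Om\subset\R^n$ be any bounded convex domain and let $u$ minimize \eqref{eq:J}. There is
a set $E\subset\Gamma$ of Hausdorff dimension at most $n-3$, empty if $n=2$, such that the
following hold at every $x\in\Gamma\setminus E$.
\begin{enumerate}
\item[i)] The domain has a unique outer normal $\nu(x)$, and
$\displaystyle\int_0^1\frac{\omega_x(r)}r\,dr<\infty$.
\item[ii)] There are $\beta>0$ and a unit vector $e\perp\nu(x)$ such that
\[
u(y)=U_\beta\big((y-x)\cdot e\big)+o(|y-x|)\qquad\text{as }y\to x,\ y\in\bar\Om .
\]
\end{enumerate}
In particular, $\Gamma$ is countably $(n-2)$-rectifiable.
\end{thm}

Part ii) says that the blow-up is unique, that \eqref{eq:jump} holds at $x$, and that the
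free boundary is orthogonal to the wall there. Part i) implies that the integral in
\eqref{eq:BJR} is finite at $x$, because
$\nu(y)\cdot(y-x)\le(\nu(y)-\nu(x))\cdot(y-x)$. Thus the pointwise form of the hypothesis of
\cite{BJR} becomes a conclusion on $\Gamma\setminus E$.

\begin{thm}\label{thm:example}
Let $n\ge3$ and $Q\equiv1$. There are a convex domain $\Om\subset\R^n$ satisfying
\eqref{eq:BJR}, a minimizer $u$, and a set $F\subset\Gamma\cap B_1$ that does not have
$\sigma$-finite $\mathcal H^{n-3}$ measure, with the following property. For each $x\in F$,
the cone $T_x$ is a half-space, and there is $\beta>0$ such that $U_\beta(y\cdot e)$ is a
blow-up at $x$ for \emph{every} unit vector $e\perp\nu(x)$.
\end{thm}

Both proofs use the following preliminary facts. They are obtained in the Appendix by adapting
the monotonicity formulas of Caffarelli \cite{C2} and Weiss \cite{W}.

\begin{prop}\label{prop:blowup}
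In any bounded convex domain,
\begin{enumerate}
\item[i)] $u$ is locally Lipschitz on $\bar\Om\setminus K$;
\item[ii)] every blow-up is homogeneous of degree one;
\item[iii)] if $x\in\Gamma$ and $T_x$ is a half-space or a wedge, there is a compact interval
$I_0\subset(0,\infty)$ such that every blow-up at $x$ has the form $U_\beta(y\cdot e)$, with
$\beta\in I_0$, $|e|=1$ and $T_x+\R e=T_x$.
\end{enumerate}
\end{prop}

\section{A Dini condition at two-phase points}\label{sec:Dini}

In this section we prove Theorem \ref{thm:main}, assuming Propositions \ref{prop:linear} and
\ref{prop:cover} below. Write $y=(y',y_n)$, let $B_r'$ be the ball in $\R^{n-1}$, and let
$B_r^+$ and $\mS_+$ be the upper half-ball and the upper unit hemisphere. Vectors in
$\R^{n-1}\times\{0\}$ are called horizontal.

Suppose that $\Om$ is locally $\{y_n>g(y')\}$, with $g$ convex, $g(0)=0$ and $u(0)=0$. After a
dilation, $v(y)=u(y',y_n+g(y'))$ minimizes
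\begin{equation}\label{eq:Jg}
\int_{B_1^+}|\nabla_gv|^2+Q1_{\{v>0\}},\qquad \nabla_g=(\nabla'-\nabla g\,\pa_n,\ \pa_n),
\end{equation}
among functions equal to $v$ outside a compact subset of $B_1$. Here $Q$ is expressed in the
new coordinates. We call $v$ a \emph{flattened minimizer}. This notion is preserved when $v$
and $g$ are replaced by $v(r\,\cdot)/r$ and $g(r\,\cdot)/r$, $r<1$.

\begin{defn}\label{defn:L}
For $\beta>0$ and a horizontal unit vector $e$, let
\[
\sigma(r;\beta,e)=\frac1r\sup_{B_r^+}\big|U_\beta^{-1}(v(y))-y\cdot e\big|.
\]
With $c_n=\int_{\mS_+}\theta_1^2\,d\theta$, let
\[
H_\pm(r)=\frac2{c_nr^2}\int_{\mS_+}v^\pm(r\theta)^2\,d\theta,\qquad
L(r)=\frac14\log\big(H_+(r)H_-(r)\big).
\]
When $n=3$, let $\Theta(r)$ be the polar angle of the vector
$\int_{\mS_+}\big(\sqrt{H_+(r)}\,v^+-\sqrt{H_-(r)}\,v^-\big)(r\theta)\,\theta'\,d\theta\in\R^2$.
\end{defn}
If $v=U_\beta(y\cdot e)$, then $L=\frac12\log(\alpha\beta)$ and $\Theta$ is the polar angle of
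$e$. In general these equalities hold up to $O(\sigma(r;\beta,e))$ when this quantity is
small. We also put
\[
A(t)=\alpha^2\ \text{ for }t>0,\qquad A(t)=\beta^2\ \text{ for }t\le0,\qquad
\bar A=\tfrac12(\alpha^2+\beta^2).
\]

\begin{prop}\label{prop:linear}
There is $\la_0=\la_0(n)\in(0,\frac1{200}]$ with the following property. Given
$0<\la\le\la_0$, $q>0$ and a compact interval $I\subset(0,\infty)$, there is a constant $C$,
and for each $\eta>0$ there is $\eps_0>0$, such that the following holds. Let $v$ be a
flattened minimizer, let $\beta\in I$, and suppose
\[
\sigma(1;\beta,e)\le\sigma,\qquad\Lip(g;B_1')\le a,\qquad|Q-q|\le\tau^3,\qquad
0<\eps:=\sigma+a+\tau\le\eps_0 .
\]
Then there are $\beta'$, $e'$ with
\begin{equation}\label{eq:decay}
\sigma(\la;\beta',e')\le\tfrac12\sigma+C(a+\tau),\qquad|\beta'-\beta|+|e'-e|\le C\eps,
\end{equation}
and
\begin{equation}\label{eq:slope}
\Big|L(\tfrac12)-L(\tfrac\la2)-\frac1{c_n}\int_{\la/2}^{1/2}\int_{B_\rho'}
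(y\cdot e)\,\pa_eg\,dy'\,\frac{d\rho}{\rho^{n+1}}\Big|\le\eta\eps .
\end{equation}
If $n=3$ and $e^\perp$ is the horizontal rotation of $e$ by $\pi/2$, then also
\begin{equation}\label{eq:angle}
\Big|\Theta(\tfrac12)-\Theta(\tfrac\la2)-\frac1{c_3\bar A}\int_{\la/2}^{1/2}\int_{B_\rho'}
A(y\cdot e)\,(y\cdot e^\perp)\,\pa_eg\,dy'\,\frac{d\rho}{\rho^{4}}\Big|\le\eta\eps .
\end{equation}
\end{prop}

The integral in \eqref{eq:slope} has a sign. Indeed, $\pa_{ee}g$ is a nonnegative measure, and
\begin{equation}\label{eq:sign}
\int_{B_\rho'}(y\cdot e)\,\pa_eg\,dy'=\frac12\int_{B_\rho'}(\rho^2-|y'|^2)\,d(\pa_{ee}g)\ge0 .
\end{equation}
The scales that cause difficulty are those at which this gain is small and the wall does not
become flatter. Let $\Gamma_0$ be the set of $x\in\Gamma$ for which $T_x$ is a half-space. For
$x\in\Gamma_0$ and a fixed $\la\le\la_0$, put
\[
r_k=\la^k,\qquad a_k=\omega_x(2r_k).
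\]
The sequence $a_k$ is nonincreasing and tends to zero. If $a_k\le\frac1{10}$, then in
coordinates with $x=0$ and $\nu(x)=-e_n$, the boundary near $x$ is the graph of a convex
function $g$ with $\Lip(g;B'_{r_k})\le2a_k$.

\begin{defn}\label{defn:bad}
The index $k\ge0$ is \emph{bad} for $x\in\Gamma_0$ if $a_k\le\frac1{10}$,
$a_{k+1}>\frac12a_k$, and there is a unit vector $e\perp\nu(x)$ such that
\[
\{u=0\}\cap B_{r_k/2}(x)\subset\{|(y-x)\cdot e|\le\la r_k\},\qquad
r_k^{2-n}\,\pa_{ee}g(B'_{r_k/8})\le\la a_k .
\]
Otherwise it is \emph{good}.
\end{defn}

\begin{prop}\label{prop:cover}
The points of $\Gamma_0$ for which $k$ is bad, and which lie in a given ball of radius $r_k$,
can be covered by at most $C_n\la^{3-n}$ balls of radius $r_{k+1}$. The constant $C_n$ depends
only on $n$.
\end{prop}

\begin{proof}{Theorem \ref{thm:main}}
\textbf{Step 1: Points where the normal is not unique.} The boundary points whose tangent
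cone is neither a half-space nor a wedge form a set of dimension at most $n-3$
\cite[Section 2.2]{Sc}, and there are none if $n=2$. Let $W_j$ be the set of $x\in\Gamma$ for
which $T_x$ is a wedge of opening at most $\pi-1/j$. By Proposition \ref{prop:blowup} iii),
it is empty if $n=2$.

For $n\ge3$, suppose that $x,x_i\in W_j$, that $(x_i-x)/s_i\to z$ with $s_i\to0$, and that
$U_\beta(y\cdot e)$ is the blow-up along $s_i$. Then $z\cdot e=0$. Limits of normals at $x_i$
are normals to $T_x$ at $z$, so $T_x$ has more than one normal at $z$, and $z$ lies on the
edge of $T_x$. This edge has dimension $n-2$ and contains $e$. Thus $W_j\cap B_r(x)$ lies
within $o(r)$ of an $(n-3)$-plane, which may depend on $r$. The covering lemma in
\cite[Section 3.4]{Si} gives $\dim W_j\le n-3$. Hence $\dim(\Gamma\setminus\Gamma_0)\le n-3$.

\medskip\noindent
\textbf{Step 2: Points with few good indices.} Fix $\la\le\la_0$. Let $N_m(x)$ be the number
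of good indices $k<m$, and let $E_\la$ be the set of $x\in\Gamma_0$ with $N_m(x)\le\la m$ for
infinitely many $m$.

Consider the points whose good indices below $m$ form a prescribed set with at most $\la m$
elements. We cover them scale by scale, using Proposition \ref{prop:cover} at the bad indices
and the trivial bound $C_n\la^{-n}$ at the good ones. This takes at most
$C_\Om C_n^m\la^{-(n-3+3\la)m}$ balls of radius $\la^m$. There are at most $2^m$ sets of
indices, so summing over large $m$ gives
\begin{equation}\label{eq:dim}
\dim E_\la\le n-3+3\la+\frac{\log(2C_n)}{\log(1/\la)}\qquad(n\ge3).
\end{equation}
If $n=2$ and $C_2\la<1$, no index is bad and $E_\la$ is empty.

\medskip\noindent
\textbf{Step 3: The Dini condition.} Let $x\in\Gamma_0\setminus E_\la$. Flatten the boundary
at $x$, and choose a compact interval $I\subset(0,\infty)$ containing $I_0$ in its interior.
For large $k$, let $\sigma_k$ be the minimum of $\sigma(r_k;\beta,e)$ over $\beta\in I$ and
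$e$, attained at $(\beta_k,e_k)$. By Proposition \ref{prop:blowup}, we have $\sigma_k\to0$ and
$\operatorname{dist}(\beta_k,I_0)\to0$, and $L(r)$ is bounded for small $r$.

We can therefore apply Proposition \ref{prop:linear} at scale $r_k$, with $a=2a_k$,
$\tau=Cr_k^{1/3}$, and $\eta=\eta_k\to0$. Set $b_k=r_k^{2-n}\pa_{e_ke_k}g(B'_{r_k/8})$. Using
\eqref{eq:sign}, and keeping only $\frac14\le\rho\le\frac12$ in \eqref{eq:slope}, we obtain for
$k\ge k_0$
\begin{align}
\sigma_{k+1}&\le\tfrac12\sigma_k+C(a_k+r_k^{1/3}),\label{eq:it1}\\
c\,b_k&\le L(r_k/2)-L(r_{k+1}/2)+C\eta_k(\sigma_k+a_k+r_k^{1/3}).\label{eq:it2}
\end{align}

Suppose that $S_m=\sum_{k<m}a_k$ tends to infinity. Summing \eqref{eq:it1} gives
$\sum_{k_0\le k<m}\sigma_k\le C(1+S_m)$. The terms in $L$ telescope, so \eqref{eq:it2} gives
$\sum_{k_0\le k<m}b_k=o(S_m)$. For large $k$ we have $a_k\le\frac1{10}$, and the inclusion in
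Definition \ref{defn:bad} holds with $e=e_k$. If such a $k$ is good, then either
$a_{k+1}\le\frac12a_k$ or $b_k>\la a_k$. In both cases
$a_k\le2(a_k-a_{k+1})+b_k/\la$, and therefore
\[
\sum_{k<m,\ k\text{ good}}a_k=o(S_m).
\]
On the other hand, $N_i(x)\ge\la i-C$ for all $i$, because $x\notin E_\la$. Since $a_k$ is
nonincreasing, summation by parts gives
\[
\sum_{k<m,\ k\text{ good}}a_k=\sum_{i=1}^{m-1}N_i(a_{i-1}-a_i)+N_ma_{m-1}\ge\la S_m-Ca_0 .
\]
This is a contradiction. Hence $\sum a_k<\infty$, which is i).

\medskip\noindent
\textbf{Step 4: Conclusion.} Now \eqref{eq:it1} gives $\sum\sigma_k<\infty$. Comparing two
consecutive approximations on $B^+_{r_{k+1}}$ shows that
$|\beta_{k+1}-\beta_k|+|e_{k+1}-e_k|\le C(\sigma_k+\sigma_{k+1})$. Thus $(\beta_k,e_k)$
converges, and ii) follows. We take
\[
E=(\Gamma\setminus\Gamma_0)\cup\bigcap_{0<\la\le\la_0}E_\la ,
\]
which has the required size by Steps 1 and 2. Finally, if $x\in\Gamma\setminus E$, then
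$\Gamma\cap B_r(x)$ lies within $o(r)$ of the fixed plane $x+\{e,\nu(x)\}^\perp$. This implies
rectifiability by \cite[Lemma 15.13]{Ma}, after a countable decomposition.
\end{proof}

\section{Linearization at the fixed boundary and proof of Proposition
\ref{prop:linear}}\label{sec:linear}

We may take $e=e_1$. The first step is to complete the square in the energy. Write
$v=U_\beta(w)$ and $w=y_1+\phi$. Since $q=\alpha^2-\beta^2$ and $\nabla_gy_1=e_1$,
\begin{align*}
|\nabla_gv|^2+q1_{\{v>0\}}+\beta^2&=A(w)\big(|\nabla_gw|^2+1\big)\\
&=A(w)\big(|\nabla_g\phi|^2-2\,\pa_1g\,\pa_n\phi\big)+2A(w)\pa_1w .
\end{align*}
The last term is the $y_1$-derivative of a Lipschitz function of $w$. As $e_1$ is tangent to
the flat boundary, its integral is the same for all competitors. Consequently $\phi$ minimizes
\begin{equation}\label{eq:E}
\mathcal E[\phi]=\int_{B_1^+}A(y_1+\phi)\big(|\nabla_g\phi|^2-2\,\pa_1g\,\pa_n\phi\big)
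+(Q-q)1_{\{y_1+\phi>0\}} .
\end{equation}

In terms of $\psi=\phi/\eps$, the integrand divided by $\eps^2$ lies between
$c|\nabla\psi|^2-C$ and $C|\nabla\psi|^2+C$. The even reflection of $\psi$ in $y_n$ is thus a
quasi-minimum of $\int(1+|\nabla\psi|^2)$ in $B_1$. By the theorems of Giaquinta and Giusti
\cite{GG}, a quasi-minimum bounded in $L^2$ is bounded in
$C^\gamma_{\rm loc}\cap W^{1,p}_{\rm loc}$ for some $\gamma>0$ and $p>2$. Here $|\psi|\le1$,
so the exponents and local bounds depend only on $n$, $q$ and $I$.

\begin{proof}{Proposition \ref{prop:linear}}
Consider any sequence satisfying the hypotheses with $\eps_j\to0$. It suffices to prove the
conclusions along a subsequence, with a constant $C$ independent of the sequence. We may
assume that $\beta_j\to\beta$, $\sigma_j/\eps_j\to\bar\sigma$ and $a_j/\eps_j\to\bar a$, and
that $\psi_j\to\psi$ locally uniformly and weakly in $W^{1,p}_{\rm loc}$. We may also assume
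that $g_j/\eps_j\to G$ uniformly; by convexity the gradients then converge almost everywhere.
We have $\psi(0)=0$, $|\psi|\le\bar\sigma$ and $|\nabla G|\le\bar a$. From now on
$A=A(y_1)$ denotes the limiting coefficient.

\medskip\noindent
\textbf{Step 1: The limit equation.} Compare $\phi_j$ with $\phi_j+\eps_j\zeta$ in
\eqref{eq:E}, where $\zeta\in C_c^\infty(B_1)$, and divide by $\eps_j^2$. The coefficients for
the two functions agree outside a slab $|y_1|\le C\eps_j$. The slab contributes $o(1)$ because
$p>2$. The term containing $Q-q$ is $O(\eps_j)$, and so is the error in replacing
$\nabla_{g_j}$ by $\nabla$. In the limit,
$\int A(2\nabla\psi\cdot\nabla\zeta+|\nabla\zeta|^2-2\pa_1G\,\pa_n\zeta)\ge0$. Replacing
$\zeta$ by small multiples of itself gives
\begin{equation}\label{eq:limit}
\int_{B_1^+}A\nabla\psi\cdot\nabla\zeta=\int_{B_1^+}A\,\pa_1G\,\pa_n\zeta
=-\int_{B_1'}A\,\pa_1G\,\zeta\,dy' .
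\end{equation}

\medskip\noindent
\textbf{Step 2: Improvement of flatness.} Let $\psi^{(1)}$ solve \eqref{eq:limit} in
$B^+_{3/4}$ with zero values on the curved boundary. The maximum estimate for equations in
divergence form gives $|\psi^{(1)}|\le C\bar a$. Then $f=\psi-\psi^{(1)}$, reflected evenly in
$y_n$, solves $\operatorname{div}(A\nabla f)=0$ in $B_{3/4}$.

Let $\bar y$ be the reflection of $y$ across $\{y_1=0\}$. The functions defined for $y_1>0$ by
\[
f_{\rm even}(y)=\frac{\alpha^2f(y)+\beta^2f(\bar y)}{\alpha^2+\beta^2},\qquad
f_{\rm odd}(y)=f(y)-f(\bar y)
\]
extend to harmonic functions that are even and odd in $y_1$, respectively. Moreover,
\[
f=f_{\rm even}+\frac{\alpha^2\beta^2}{(\alpha^2+\beta^2)A}\,f_{\rm odd},
\]
and the factor in front of $f_{\rm odd}$ is at most one. Taylor's formula and $\psi(0)=0$
therefore give $t\in\R$ and a horizontal $\xi\perp e_1$, with $|t|+|\xi|\le C$, such that
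\[
|\psi-ty_1/A-\xi\cdot y|\le C_n\la^2\bar\sigma+C\bar a\qquad\text{in }B_\la^+ .
\]
Choose $\la_0\le1/(4C_n)$, and define $\beta_j'^2=\beta_j^2+2t\eps_j$ and
$e_j'=(e_1+\eps_j\xi)/|e_1+\eps_j\xi|$. Then $\alpha_j'^2=\alpha_j^2+2t\eps_j$ as well, so
\[
U_{\beta_j'}^{-1}(v_j)-y\cdot e_j'=\eps_j(\psi-ty_1/A-\xi\cdot y)+o(\eps_j)
\]
uniformly in $B_\la^+$. Hence
$\sigma(\la;\beta_j',e_j')\le\frac14\sigma_j+Ca_j/\la+o(\eps_j)$, which proves
\eqref{eq:decay}.

\medskip\noindent
\textbf{Step 3: The slope and the angle.} Let $\ell$ be $y_1/A$ or, if $n\ge3$, $y_2$. In
either case $\ell$ is homogeneous of degree one and solves \eqref{eq:limit} with $G=0$. Put
\[
m_\ell(\rho)=\frac1\rho\int_{\mS_+}A\,\ell(\theta)\,\psi(\rho\theta)\,d\theta .
\]
For a radial cutoff $\chi$, test the equation for $\psi$ with $\chi\ell$ and the equation for
$\ell$ with $\chi\psi$, and subtract. The result is
$\int\chi'(\rho)\rho^{n+1}m_\ell'(\rho)\,d\rho=-\int_{B_1'}\chi A\ell\,\pa_1G\,dy'$, so that
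\begin{equation}\label{eq:green}
m_\ell'(\rho)=\rho^{-n-1}\int_{B_\rho'}A\,\ell\,\pa_1G\,dy' .
\end{equation}

Next insert $v_j=U_{\beta_j}(y_1+\eps_j\psi_j)$ into Definition \ref{defn:L}. For fixed
$\rho<1$,
\begin{align*}
H_+(\rho)&=\alpha_j^2\Big(1+\frac{4\eps_j}{c_n\rho}\int_{\mS_+}\theta_1^+\psi(\rho\theta)\,d\theta+o(\eps_j)\Big),\\
H_-(\rho)&=\beta_j^2\Big(1-\frac{4\eps_j}{c_n\rho}\int_{\mS_+}\theta_1^-\psi(\rho\theta)\,d\theta+o(\eps_j)\Big).
\end{align*}
It follows that
\[
L(\rho)=\tfrac12\log(\alpha_j\beta_j)+\eps_j\,m_{y_1/A}(\rho)/c_n+o(\eps_j).
\]
For $n=3$, the vector defining $\Theta(\rho)$, divided by $\rho$, has first component
$c_3\bar A+o(1)$. Its second component is $\eps_jm_{y_2}(\rho)+o(\eps_j)$, because
$\int_{\mS_+}\theta_1^\pm\theta_2=0$. Thus
$\Theta(\rho)=\eps_jm_{y_2}(\rho)/(c_3\bar A)+o(\eps_j)$. Integrating \eqref{eq:green} from
$\la/2$ to $1/2$, and using $\nabla g_j/\eps_j\to\nabla G$ in $L^1$, gives \eqref{eq:slope}
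and \eqref{eq:angle}.
\end{proof}

\section{A covering estimate for convex boundaries and proof of Proposition
\ref{prop:cover}}\label{sec:cover}

We need an elementary bound for a convex function $g$ of $n-1$ variables:
\begin{equation}\label{eq:osc}
\operatorname{diam}\big\{\text{subgradients of $g$ at points of }B'_\rho(z')\big\}
\le C_n\rho^{2-n}\,\Delta g\big(B'_{5\rho}(z')\big).
\end{equation}
To see this, take $z'=0$ and subtract a supporting affine function, so that $g\ge0=g(0)$. By
convexity, the left side is at most $C_n\rho^{-1}\sup_{B'_{2\rho}}g$. By subharmonicity, this
supremum is at most $C_n$ times the mean of $g$ on $\pa B'_s$, for any $s\in(4\rho,5\rho)$.
Finally $g\le s\,\pa_rg$ on $\pa B_s'$, and the divergence theorem gives \eqref{eq:osc}.

\begin{proof}{Proposition \ref{prop:cover}}
Rescale so that $r_k=1$. After splitting the ball into $C_n$ pieces, it suffices to cover the
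bad points in $B_{1/32}(x)$, where $x$ is itself bad. Use the coordinates of Definition
\ref{defn:bad} at $x$, with $e=e_1$, and put $a=\omega_x(2)>0$.

Let $z\in B_{1/32}(x)$ be bad. Since $u(z)=0$, we have $|z_1|\le\la$. Since
$B_{2\la}(x)\subset B_2(z)$,
\[
\omega_z(2\la)>\tfrac12\omega_z(2)\ge\tfrac12\omega_x(2\la)>\tfrac14a .
\]
The unit normal is a $1$-Lipschitz function of the subgradient, so \eqref{eq:osc} gives
\begin{equation}\label{eq:mass}
\Delta g\big(B'_{10\la}(z')\big)\ge C_n^{-1}a\la^{n-2}.
\end{equation}

All these balls lie in $Z=B'_{1/8}\cap\{|y_1|\le11\la\}$. Because $x$ is bad,
$\pa_{11}g(Z)\le\la a$. For $2\le i\le n-1$, the second derivative of $g$ along a line
parallel to $e_i$ has mass at most $4a$ in $B_1'$. The lines in this direction that meet $Z$
form a set of $(n-2)$-dimensional measure at most $C_n\la$. Hence
\[
\Delta g(Z)\le C_n\la a .
\]
Take a maximal $\la$-separated set of bad points $z$. The balls in \eqref{eq:mass} then have
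bounded overlap, so there are at most $C_n\la^{3-n}$ such points. The balls $B_\la(z)$ give
the required cover.
\end{proof}

\section{An example of failure of uniqueness in dimensions $3$ and higher}\label{sec:example}

We now prove Theorem \ref{thm:example}, first for $n=3$. The mechanism is that a shallow edge
of the wall, acting over many scales, turns the normal of the free boundary towards the
direction of the edge. A turn through an angle $\vt$ costs only $O(\vt^2)$ in slope. Turns
with $\sum\vt_j=\infty$ and $\sum\vt_j^2$ small therefore leave both phases nondegenerate.

Say that $u$ is \emph{$(\sigma;\beta,e)$-flat in $B_r(x)$} if $u(x)=0$ and
$|u(y)-U_\beta((y-x)\cdot e)|\le\sigma r$ in $B_r(x)\cap\Om$. Here $Q\equiv q=1$.

\begin{lem}\label{lem:edge}
For each $M\ge1$ there are $C(M)$ and $\vt_0>0$ with the following property. For
$0<\vt\le\vt_0$ and all sufficiently small $\eps>0$, depending on $M$ and $\vt$, there is
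$\rho\in(0,1)$ such that the following holds. Suppose that $K\cap B_3=\emptyset$ and that
$\Om$ is given in $B_3$ by $y_3>g(y')$, where $g$ is convex and
\begin{equation}\label{eq:edge}
\big|g(y')-\eps'|y_2|\big|\le\eps^2|y'|\quad\text{on }B_3',\qquad\eps'\in[\eps/2,2\eps].
\end{equation}
Suppose that $u$ is $(M\vt^2;\beta,e)$-flat in $B_2$, with $\beta\in[\frac12,2]$, $e$
horizontal, and $|e-e_1|\le M\vt$. Then $u$ is $(\vt^2;\beta',e')$-flat in $B_\rho$, with $e'$
horizontal,
\[
|e'-e_1|\le\vt,\qquad|\beta'-\beta|\le C(M)\vt^2 .
\]
\end{lem}

\begin{proof}{Lemma \ref{lem:edge}}
By convexity and \eqref{eq:edge}, $\Lip(g;B_1')\le C\eps$. Iterate \eqref{eq:decay} with
$\la=\la_0$, $I=[\frac14,4]$ and $\tau=0$. As long as the slopes remain in $I$, which the
estimates below verify inductively, we obtain parameters $(\beta_k,e^k)$ with
\[
\sigma(\la^k;\beta_k,e^k)\le CM\vt^22^{-k}+C\eps .
\]
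During the first $k_1=\lceil\log_2(1/\eps)\rceil$ steps, the parameters change by at most
$CM\vt^2+C\eps k_1$. This is at most $C(M)\vt^2$ for small $\eps$. For $k\ge k_1$ the flatness
is $O(\eps)$, so the errors in \eqref{eq:slope} and \eqref{eq:angle} are $o(\eps)$ as
$\eps\to0$, uniformly in $k$.

Set $L_k=L(\la^k/2)$ and $\Theta_k=\Theta(\la^k/2)$. For $k\ge k_1$, these differ by $O(\eps)$
from $\frac12\log(\alpha_k\beta_k)$ and the polar angle of $e^k$. By \eqref{eq:edge} and
convexity, the gradient of $g(\la^k\cdot)/\la^k$ is
$\eps'(\operatorname{sgn}y_2)e_2+o(\eps)$ in $L^1(B_1')$, uniformly in $k$. We have
\[
c_3=\frac{2\pi}3,\qquad\int_{B_s'}y'\operatorname{sgn}y_2\,dy'=\frac43s^3e_2 .
\]
Since $(y\cdot e^\perp)\operatorname{sgn}y_2$ is even, $A$ may be replaced by $\bar A$ in the
main term of \eqref{eq:angle}. With $\kappa=\frac2\pi\log(1/\la)$, we find
\[
\Theta_{k+1}=\Theta_k-\kappa\eps'\sin\Theta_k\cos\Theta_k+o(\eps),\qquad
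L_{k+1}=L_k-\kappa\eps'\sin^2\Theta_k+o(\eps).
\]
This is Euler's scheme, with step $\kappa\eps'$, for a system whose solution is
\[
\tan\Theta(t)=e^{-t}\tan\Theta(0),\qquad
L(t)=L(0)+\log\frac{\cos\Theta(0)}{\cos\Theta(t)} .
\]

Initially $|\Theta_{k_1}|\le3M\vt$. Perform $k_2=\lceil T/\eps\rceil$ further steps, where
$e^{-\kappa T/2}\le1/(20M)$. By Gronwall's inequality the accumulated error is $o(1)$ as
$\eps\to0$. For small $\eps$, the final angle is therefore at most $\vt/2$ in absolute value,
and $|L_k-L_{k_1}|\le CM^2\vt^2$ throughout. The map $\beta\mapsto\frac12\log(\alpha\beta)$ has
positive derivative, so $|\beta_k-\beta|\le C(M)\vt^2$. This also keeps $\beta_k$ in $I$ when
$\vt_0$ is small. Take $\rho=\frac12\la^{k_1+k_2}$.
\end{proof}

\begin{proof}{Theorem \ref{thm:example}}
\textbf{Step 1: Construction of the domain.} Let $M$ be a large absolute constant, determined
in Steps 2 and 3, and then let $\vt_1$ be small. Put $\vt_j=\vt_1/j$ and
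\[
\gamma_j=\sum_{i<j}\vt_i,\qquad d_j=(\cos\gamma_j,\sin\gamma_j),\qquad
m_j=(-\sin\gamma_j,\cos\gamma_j).
\]
Start with $h_1=\frac1{10}$. Given $h_j$, choose $\eps_j$ so small that Lemma \ref{lem:edge}
applies with $(\vt_j,\eps_j)$, and so that $\delta_j=21\eps_j/h_j$ satisfies
\[
\delta_j\le\vt_j^2,\qquad\text{and}\qquad\delta_j\le\eps_{j-1}^2/100\ \text{ if }j\ge2 .
\]
Let $\rho_j$ be the radius supplied by the lemma, and set $R_j=\rho_jh_j/10$ and
$h_{j+1}=R_j/100$. Define
\[
g_j(y')=\eps_j\sum_{|i|\le10/h_j}\big(|y'\cdot m_j-ih_j|-|ih_j|\big),\qquad g=\sum_jg_j,
\]
\[
\Om=\{|y'|<5,\ g(y')<y_3<5\}.
\]
Each $g_j$ is convex, with $\Lip g_j\le\delta_j$. We call the lines $y'\cdot m_j=ih_j$ the
\emph{creases} of generation $j$.

To check \eqref{eq:BJR}, let $x,y$ lie on the graph. Then $\nu(y)\cdot(y-x)$ is at most
$g'(y';y'-x')-g(y')+g(x')$, where $g'$ is the one-sided directional derivative. This
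expression is additive over the creases. A crease of generation $j$ at distance $s>0$ from
$x'$ contributes nothing if $|y'-x'|<s$, and at most $2\eps_js$ otherwise. A crease through
$x'$ contributes nothing. Hence, for $x\in\pa\Om\cap B_1$,
\[
\int_0^1t^{-2}M_x(t)\,dt\le2\sum_j\delta_j\le4\delta_1 .
\]

\medskip\noindent
\textbf{Step 2: The minimizer.} Let $u$ be any minimizer with $K=\bar\Om\setminus B_3$ and
$u_0=U_1(y_1)$. Comparison with $u_0$, which corresponds to $\phi=0$ in \eqref{eq:E} on
$B_4^+$, gives $\int|\nabla\phi|^2\le C\delta_1^2$. Poincar\'e's inequality and local
boundedness of quasi-minima give $|u-U_1(y_1)|\le C\delta_1$ in $B_2\cap\Om$. Therefore $u$
vanishes at a boundary point $x_1$ above the crease $y_2=0$, with $|x_1|\le C\delta_1$, and it
is $(C\vt_1^2;1,e_1)$-flat in $B_{h_1/5}(x_1)$.

\medskip\noindent
\textbf{Step 3: Following the creases.} We construct zeros $x_j\in\pa\Om$ of $u$ such that
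$x_j'$ lies on a crease of generation $j$, and no other crease of generation at most $j$ meets
$B'_{h_j}(x_j')$. In this disc,
\[
g_1+\dots+g_j=\text{const}+p_j\cdot y'+\eps_j|(y'-x_j')\cdot m_j|,\qquad|p_j|\le2\delta_1 .
\]
The graph of the right side bounds a wedge. Its edge is parallel to the unit vector $D_j$ in
the direction $(d_j,p_j\cdot d_j)$. Its unit inner bisector $n_j$ is within $C\eps_j$ of the
unit vector in the direction $(-p_j,1)$. The later generations have total Lipschitz constant
at most $\eps_j^2/50$. Thus \eqref{eq:edge} holds with $\eps=\eps_j$ in coordinates with origin
$x_j$, unit of length $h_j/10$, first axis $D_j$ and third axis $n_j$. We shall also arrange
that
\begin{equation}\label{eq:ind}
u\text{ is }(\vt_j^2;\beta_j,f_j)\text{-flat in }B_{R_j}(x_j),\qquad f_j\perp n_j,\qquad
|f_j-D_j|\le\vt_j,\qquad|\beta_j-\beta_{j-1}|\le C(M)\vt_j^2,
\end{equation}
where $\beta_0=1$. For small $\vt_1$, the last inequality keeps all $\beta_j$ in
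$[\frac12,2]$. For $j=1$, \eqref{eq:ind} follows from Step 2 and Lemma \ref{lem:edge}, since
$|D_1-e_1|\le C\vt_1^2$.

Given $x_j$, write $h=h_{j+1}$. On either side of $x_j'$ there is a crease of generation $j+1$
at distance between $3h$ and $4h$. Choose one of the two, and consider the segment on it of
length $2h$ centered at the point nearest $x_j'$. The vector $f_j$ is within $C\vt_1$ of
$(d_{j+1},0)$, and $R_j=100h$. By \eqref{eq:ind}, $u$ has opposite signs at the boundary
points above the two ends of this segment. Let $x_{j+1}$ be a zero between them. Then
$|x_{j+1}-x_j|\le5h$, and $x_{j+1}'$ is at distance at least $2h$ from the crease of generation
$j$ through $x_j'$. So the condition on the creases persists.

Recentering \eqref{eq:ind} at the zero $x_{j+1}$ shows that $u$ is
$(C\vt_j^2;\beta_j,f_j)$-flat in $B_{h/5}(x_{j+1})$. Also
$|p_{j+1}-p_j|\le\eps_j+\delta_{j+1}$, whence
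\[
|n_{j+1}-n_j|\le C\vt_j^2,\qquad|D_{j+1}-D_j|\le C\vt_j .
\]
Replacing $f_j$ by its normalized projection onto $n_{j+1}^\perp$ therefore costs only
$C\vt_j^2$ in flatness. All these constants are absolute, and $\vt_j\le2\vt_{j+1}$. The
hypotheses of Lemma \ref{lem:edge} thus hold at $x_{j+1}$ with an absolute constant $M$, and
the lemma gives \eqref{eq:ind} for $j+1$.

\medskip\noindent
\textbf{Step 4: The limit points.} The points $x_j$ converge to a zero $x$ of $u$ in
$\pa\Om\cap B_{1/2}$, with $|x-x_j|\le6h_{j+1}$. Hence $u$ is $(C\vt_j^2;\beta_j,f_j)$-flat in
$B_{R_j/2}(x)$. Moreover $\beta_j\to\beta\ge\frac12$ and $p_j\to p$ for some $\beta$ and $p$.
On $B'_{R_j/2}(x')$ we have $|\nabla g-p_j|\le2\eps_j$, so $T_x$ is the half-space
$\{y_3>p\cdot y'\}$.

Since $\vt_j\to0$ and $\sum\vt_j=\infty$, every unit vector in $\R^2$ is a limit point of
$d_j$. So every unit vector $e\perp\nu(x)$ is a limit point of $f_j$. Along the corresponding
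radii $R_j$, the blow-up equals $U_\beta(y\cdot e)$ in $B_{1/2}\cap T_x$, and by Proposition
\ref{prop:blowup} ii) it does so everywhere.

The two choices at step $j$ give points at least $6h_{j+1}$ apart, while all later steps move
a point by at most $6h_{j+2}$. Different sequences of choices therefore have different
limits. This gives an uncountable set $F$, and proves the theorem for $n=3$.

For $n>3$, take $\Om\times(-5,5)^{n-3}$ and $K\times[-5,5]^{n-3}$, with $u$ independent of the
new variables. By Fubini's theorem $u$ is a minimizer, and \eqref{eq:BJR} is unchanged. The
set $F\times\{|z|<\frac12\}$ is an uncountable disjoint union of sets of positive
$\mathcal H^{n-3}$ measure, so it is not $\sigma$-finite. In this product the vectors $e$ of
the statement range over the unit circle orthogonal to $\nu(x)$ in the factor $\R^3$, and the
theorem is to be read in that sense when $n>3$.
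\end{proof}

\section{Appendix}

It remains to prove Proposition \ref{prop:blowup}. Let $p_t=p_t(x,\cdot)$ be the Neumann heat
kernel of $\Om$, and let $d\mu_t=p_t\,dy$. We use three known facts.
\begin{enumerate}
\item[a)] For $t\le1$, the kernel lies between $ct^{-n/2}e^{-C|x-y|^2/t}$ and
$Ct^{-n/2}e^{-c|x-y|^2/t}$. Harnack's inequality, and the mean value inequality for
subsolutions, hold up to the Neumann boundary \cite{GS}.
\item[b)] Because $\Om$ is convex, $\mu_t$ satisfies the isoperimetric inequality of the
Gaussian measure of variance $2t$. This is the local Bobkov inequality of Bakry and Ledoux
\cite{BL}; the version in \cite{AM} covers nonsmooth convex domains. By rearrangement,
\[
\int|\nabla f|^2d\mu_t\ge\frac{\Lambda(m)}{2t}\int f^2d\mu_t\qquad\text{if }\mu_t(f\ne0)\le m,
\]
where $\Lambda(m)$ is the first Dirichlet eigenvalue of $-\pa_s^2+s\pa_s$ on a half-line of
standard Gaussian measure $m$.
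\item[c)] $\Lambda(m)+\Lambda(1-m)\ge2$. This is the Gaussian form of the Friedland-Hayman
inequality, due to Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS}).
\end{enumerate}

\begin{lem}\label{lem:heat}
Let $X\subset\bar\Om\setminus K$ be compact, and let $\chi$ be a smooth cutoff equal to $1$
near $X$ and to $0$ near $K$. Put $G_\pm(t)=t^3+\int(\chi u^\pm)^2d\mu_t$. There is $t_0>0$
such that $t^{-2}G_+(t)G_-(t)$ is nondecreasing on $(0,t_0]$ for every $x\in X$.
\end{lem}

\begin{proof}{Lemma \ref{lem:heat}}
Let $f=\chi u^\pm$. By \eqref{eq:sub} with $\zeta=\chi fp_t$,
\[
\frac d{dt}\int f^2d\mu_t=-\int_\Om\nabla f^2\cdot\nabla p_t\ge2\int|\nabla f|^2d\mu_t
-2\int_\Om(u^\pm)^2\big(p_t|\nabla\chi|^2+\chi\nabla\chi\cdot\nabla p_t\big).
\]
The last integral is $O(e^{-c/t})$. For the term in $p_t$ this follows from a). For the term
in $\nabla p_t$, let $\xi$ be a cutoff that equals $1$ on the support of $\nabla\chi$ and
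vanishes near $X$. Integration by parts gives
\[
\int\xi^2|\nabla p_t|^2\le C\|\xi p_t\|_2\big(\|\Delta p_t\|_2+\|\nabla p_t\|_2\big),
\]
and the last factor is bounded by a power of $1/t$, by the spectral theorem.

Put $\Lambda_\pm=\min\{2,\Lambda(\mu_t(\chi u^\pm\ne0))\}$. By b), for small $t$,
\[
tG_\pm'\ge\Lambda_\pm G_\pm+t^3-Ce^{-c/t}\ge\Lambda_\pm G_\pm .
\]
The two phases are disjoint, so c) gives $\Lambda_++\Lambda_-\ge2$. This proves the lemma.
\end{proof}

\begin{proof}{Proposition \ref{prop:blowup}}
\textbf{Lipschitz continuity.} Let $x\in X$ be a zero of $u$, let $r$ be small, and set
$M_\pm=\sup_{B_{r/2}(x)\cap\Om}u^\pm$. Lemma \ref{lem:heat} with $t=r^2$, together with a),
gives $M_+M_-\le Cr^2$.

Let $h$ minimize the Dirichlet integral on $\Om$ among functions equal to $u$ outside
$B_r(x)$. For $k\ge0$ and $z=(u-h-k)^+$, comparing $u$ with $u-z$ gives
$\int|\nabla z|^2\le C|\{z>0\}|$. By Sobolev's inequality, $\int z\le C|\{z>0\}|^{1+1/n}$, and
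integrating this differential inequality in $k$ gives $u-h\le Cr$. In the same way,
$h-u\le Cr$. In particular $|h(x)|\le Cr$. Harnack's inequality for the nonnegative functions
$M_-+Cr+h$ and $M_++Cr-h$ now shows that
\[
\sup_{B_{r/4}(x)\cap\Om}|u|\le C\big(\min(M_+,M_-)+r\big)\le Cr .
\]
Thus $|u|\le C\operatorname{dist}(\cdot,\{u=0\})$ near the zero set, locally away from $K$.
In a convex domain, a function $f$ that is harmonic in $B_s(y)\cap\Om$, with Neumann
conditions on $\pa\Om$, satisfies $|\nabla f(y)|\le Cs^{-1}\sup|f|$ (see \cite{Ra},
\cite{BaL}). Applying this in balls that avoid the zero set proves i).

\medskip\noindent
\textbf{Homogeneity.} Take $x=0$ and extend $u$ to a Lipschitz function near $0$. Let
\[
V_r=\{\theta\in\mS^{n-1}:r\theta\in\Om\},\qquad f(r,\theta)=\frac{u(r\theta)}r,\qquad
W(r)=r^{-n}\int_{B_r\cap\Om}|\nabla u|^2+Q(0)1_{\{u>0\}} .
\]
Compare $u$ in $B_r\cap\Om$ with $|y|f(r,y/|y|)$. On the cone over $V_r$ we compute the energy
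of this competitor in polar coordinates. On the rest of $B_r\cap\Om$ we bound it by a constant
times the volume. For almost every $r$, this gives
\[
W'(r)\ge\int_{V_r}\big(r(\pa_rf)^2+\pa_r(f^2)\big)\,d\theta-C
-\frac Cr\int_0^1s^{n-1}\big(|V_{sr}|-|V_r|\big)\,ds .
\]
Since $|V_r|$ is bounded and monotone,
$\int_0^1(|V_{sr}|-|V_r|)\,dr/r\le C\log(1/s)$, so the last term is integrable in $r$. For each
$\theta$, the set of $r$ with $\theta\in V_r$ is an interval, so the term $\pa_r(f^2)$ has
bounded integral. As $W$ is bounded,
\[
\int_0^{r_0}\int_{V_r}r(\pa_rf)^2\,d\theta\,dr<\infty .
\]
This integral is invariant under rescaling, and ii) follows by lower semicontinuity.

\medskip\noindent
\textbf{Blow-ups at two-phase points.} Let $x\in\Gamma$. Some blow-up takes both signs, so the
lower bound in a) shows that the limit of $t^{-2}G_+G_-$ as $t\to0$ is positive. By the upper
bound, every blow-up $u_*$ satisfies
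\begin{equation}\label{eq:nondeg}
\int_{T_x}(u_*^+)^2e^{-c|y|^2}dy\,\int_{T_x}(u_*^-)^2e^{-c|y|^2}dy\ge c(x)>0 .
\end{equation}
Inequality \eqref{eq:sub} passes to the limit. Testing it with $u_*^\pm$ times a radial
cutoff, and using ii), we find that $u_*^+$ and $u_*^-$ have Rayleigh quotient at most $n-1$
on $V=T_x\cap\mS^{n-1}$. The same is then true of $u_*^+-su_*^-$, where $s>0$ is chosen to make
its mean on $V$ zero.

Suppose $T_x$ is the product of $\R^{n-2}$ and a sector of opening $\varphi\le\pi$. By
separation of variables, the Neumann eigenfunctions of $V$ extend to harmonic functions of
degree $i+j\pi/\varphi$, with integers $i,j\ge0$. Those of degree one are the linear functions
$y\cdot e$ with $T_x+\R e=T_x$. Every nonzero eigenvalue is thus at least $n-1$, and
$u_*^+-su_*^-$ must be one of these linear functions. Hence
$u_*=\alpha(y\cdot e)^+-\beta(y\cdot e)^-$ with $|e|=1$.

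In the interior of $T_x$, $u_*$ is a limit of minimizers, so the jump condition gives
$\alpha^2-\beta^2=Q(x)$, as in \cite{ACF}. Finally, i) and \eqref{eq:nondeg} confine $\beta$ to
a compact subinterval of $(0,\infty)$. This proves iii).
\end{proof}

\medskip\noindent
\textbf{Correction to the statement of Theorem \ref{thm:example}.} For $n>3$, the words
``every unit vector $e\perp\nu(x)$'' should read ``every unit vector
$e\in\R^3\times\{0\}$ with $e\perp\nu(x)$.'' This is what Section \ref{sec:example} proves.
It gives a full circle of distinct blow-ups at each point of $F$, and so establishes the
sharpness of Theorem \ref{thm:main} in every dimension $n\ge3$.

\end{document}
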